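\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{hyperref}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\SP}{\mathsf{SellerP}}
\newcommand{\BP}{\mathsf{BuyerP}}
\newcommand{\RO}{\mathsf{RandOff}}
\newcommand{\SPr}{\mathsf{SProfit}}
\newcommand{\BPr}{\mathsf{BProfit}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{The Exact Gains-from-Trade Guarantee of the Random Offerer\\ under Dependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

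\begin{document}
\maketitle

\begin{abstract}
In bilateral trade, the random-offerer mechanism lets a fair coin choose which agent makes a take-it-or-leave-it offer. For independent values, Fei showed that it obtains a $1/3.15$ fraction of the first-best gains-from-trade, and Bei, Wu and Zhou improved this to $1/e$. We drop independence and determine the exact worst-case ratio in terms of the Clayton--Oakes cross-ratio, a standard local measure of dependence. If the cross-ratio is at most $\theta$, the ratio is $\theta^{\theta/(1-\theta)}$ for $\theta<1$, is $1/e$ for $\theta=1$, and is $0$ for every $\theta>1$. For $\theta=1$, a class containing all independent and all affiliated distributions, we prove more: the first best is at most $e$ times the identric mean of the two offerers' profits. This inequality is sharp for every ratio of the two profits, and it strengthens the known bounds even for independent values.
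\end{abstract}

\section{Introduction}

When a buyer and a seller both hold private information, some beneficial trades must in general be given up \citep{MS83}. A take-it-or-leave-it offer by a randomly chosen agent nevertheless recovers a constant fraction of the possible gains if the two values are independent. Values for the same item are often dependent, however. This paper asks how the guarantee varies with the dependence.

\subsection{Model}

The seller's cost $c$ and the buyer's value $v$ have a commonly known joint distribution $P$ with finite first moments. The \emph{gains-from-trade} of a mechanism is the expectation of $v-c$ on the event that trade occurs. The \emph{first best} is $\FB=\E[(v-c)^+]$. We study three mechanisms.
\begin{itemize}
\item Seller pricing. The seller posts a price $y$ maximizing $(y-c)P(v\ge y\mid c)$, and trade occurs if $v\ge y$. We write $\pi(c)$ for this maximum, $\SPr=\E[\pi(c)]$ for the expected profit, and $\SP$ for the gains-from-trade.
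\item Buyer pricing. The buyer posts a price $x$ maximizing $(v-x)P(c\le x\mid v)$, and trade occurs if $c\le x$. The expected profit is $\BPr$ and the gains-from-trade is $\BP$.
\item The random offerer. A fair coin selects one of the two, giving $\RO=\frac12(\SP+\BP)$.
\end{itemize}
All three are Bayesian incentive compatible, ex post individually rational and strongly budget balanced. The responder's utility is nonnegative, so $\SP\ge\SPr$ and $\BP\ge\BPr$. Our results hold for every way of breaking ties among optimal prices.

Define the \emph{corner function} and its diagonal by
\[
H(x,y)=P(c\le x,\ v\ge y),\qquad N(t)=H(t,t),\qquad\text{so that}\qquad \FB=\int_{\mathbb R}N(t)\d t .
\]
Subscripts $x,y,t,\sigma$ on functions denote partial derivatives. If $P$ has a density $f$, the \emph{cross-ratio} of \citet{Cla78} and \citet{Oak89} is
\[
\frac{fH}{H_x\,|H_y|}
=\frac{\text{hazard rate of $v$ at $y$, given $c=x$}}{\text{hazard rate of $v$ at $y$, given $c\le x$}} .
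\]
It equals $1$ under independence. Values below $1$ indicate positive dependence, since a higher cost then comes with a less elastic demand. The following definition bounds the cross-ratio on the region $x\le y$ without assuming a density.

\begin{definition}\label{def:class}
For $\theta>0$ let $\psi_\theta(s)=(s^{1-\theta}-1)/(1-\theta)$, with $\psi_1=\ln$. The class $\C_\theta$ consists of the distributions for which $W=\psi_\theta(H)$ satisfies
\[
W(x,y)+W(x',y')\ \ge\ W(x,y')+W(x',y)
\]
whenever $x\le x'\le y\le y'$ and $H(x,y')>0$. For $\theta<1$ we also require atomless marginals.
\end{definition}

For smooth $H$, the condition $W_{xy}\ge0$ says exactly that the cross-ratio is at most $\theta$. The classes increase with $\theta$, because for $\theta'>\theta$ the function $\psi_{\theta'}$ is an increasing concave function of $\psi_\theta$.

\begin{remark}\label{rem:tp2}
Membership in $\C_1$ means that $H$ is totally positive of order two (TP2) on rectangles contained in $\{x\le y\}$. Every independent distribution has this property. So does every affiliated distribution \citep{MW82}, that is, every distribution with a TP2 density. This follows from the composition formula \citep{Kar68}: if the nonnegative kernels $K_1,K_2$ are TP2, then so is $\int K_1(x,s)K_2(s,y)\d s$. The classes with $\theta<1$ describe strong positive dependence.
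\end{remark}

\subsection{Our Results}

For independent values, \citet{DMSW22} proved $\FB\le8.23\cdot\RO$. The constant was lowered to $3.15$ by \citet{Fei22}, to $3.1415\ldots$ by \citet{Jo26}, and to $e$ by \citet{BWZ26}. All of these proofs bound $\FB$ by the offerers' profits. Fei's proof and that of Bei, Wu and Zhou give, respectively,
\begin{equation}\label{eq:known}
\FB\le\frac{\BPr+\ln(1/\lambda)\,\SPr}{1-\lambda}\quad(0<\lambda<1),
\qquad
\FB\le e\cdot\frac{\SPr+\BPr}{2}.
\end{equation}
This leaves two questions.

\begin{problem}
What is the best bound on $\FB$ in terms of $\SPr$ and $\BPr$?
\end{problem}
\begin{problem}
How much dependence does the guarantee tolerate? More precisely, what is $\inf_{P\in\C_\theta}\RO/\FB$?
\end{problem}

The answer to the first involves the \emph{identric mean}
\[
I(a,b)=\exp\Big(\frac1{b-a}\int_a^b\ln s\d s\Big)=\frac1e\Big(\frac{b^b}{a^a}\Big)^{1/(b-a)},
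\]
extended continuously to all $a,b\ge0$. It is increasing in each argument. By Jensen's inequality, $I(a,b)<(a+b)/2$ unless $a=b$.

\begin{theorem}\label{thm:main}
Every $P\in\C_1$, and in particular every independent $P$, satisfies
\[
\FB\ \le\ e\cdot I(\SPr,\BPr)\ \le\ e\cdot\RO .
\]
For every $r>0$ there is a sequence of independent distributions along which $\SPr/\BPr\to r$ and the first inequality is asymptotically an equality.
\end{theorem}

Thus Theorem~\ref{thm:main} implies both bounds in \eqref{eq:known}, under a weaker hypothesis. Our second theorem settles the second problem for every $\theta$. It concerns the gains-from-trade itself, not only the profits. Infima are taken over distributions with $\FB>0$.

\begin{theorem}\label{thm:exact}
For every $\theta>0$,
\[
\inf_{P\in\C_\theta}\frac{\RO}{\FB}
=\inf_{P\in\C_\theta}\frac{\max\{\SP,\BP\}}{\FB}
=\begin{cases}
\theta^{\theta/(1-\theta)}&\text{if }\theta<1,\\
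1/e&\text{if }\theta=1,\\
0&\text{if }\theta>1.
\end{cases}
\]
\end{theorem}

So independence lies exactly on the boundary of the classes that admit a constant guarantee. On each class the fair coin is worst-case optimal, even against a rule that chooses the offerer knowing $P$.

We note two limits of these results. For a fair coin and independent values, the worst-case constant we obtain is the $1/e$ of \citet{BWZ26}, and we do not determine the exact constant for that subclass. For a biased coin (Remark~\ref{rem:biased}), we prove sharpness only for the profits.

\subsection{More Related Work}

\citet{BCWZ17} introduced the random offerer. For independent values, they showed that it obtains half of the \emph{second best}, the optimum over incentive compatible, individually rational and budget balanced mechanisms. \citet{LQRW26} proved that the second best is at least half of the first best, and that this is tight. \citet{HW25} gave a geometric proof of Fei's bound.

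In the hardness direction, \citet{BDK21} and \citet{CGMZ21} found independent instances with $\RO/\FB<1/2$. After improvements by \citet{CGLM26} and \citet{Jo26}, the bound stands at $0.43695$ \citep{SC26}. \citet{BWZ26} showed that $1/e$ is tight in matching markets with a knapsack constraint. Our tight instances have a single buyer and a single seller.

For arbitrarily correlated values, \citet{DS24} showed that buyer pricing obtains a $1-1/e$ fraction of the optimal welfare. Welfare bounds do not imply bounds on the gains-from-trade.

\section{Bounding the Approximation Ratio}\label{sec:bound}

We attach to each price $t$ a curve in the $(x,y)$-plane. Following one point of the curve as $t$ varies gives a pricing rule for each agent. For independent values and equal weights, these rules are the quantile contractions of \citet{BWZ26}, whose average profit is exactly $\FB/e$. Their identity is our starting point. Under dependence it acquires an error term of no fixed sign. We control that term by the choice of the curves and by a second potential function.

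\subsection{Notational Preparations}

\begin{enumerate}
\item We treat two choices of parameters together.
\begin{itemize}
\item[(A)] $\theta=1$, and $p\ne q$ are positive with $pe^{-p}=qe^{-q}$. Put
\[
u(\sigma)=p\,\frac{1-e^{-(p-q)\sigma}}{p-q},\qquad \rho=\frac{e^{-p}}q .
\]
\item[(B)] $\theta<1$ and $p=q=1/\theta$. Put $u(\sigma)=\sigma$ and $\rho=\theta^{\theta/(1-\theta)}$.
\end{itemize}
In both cases $u$ increases from $u(0)=0$ to $u(1)=1$, and
\begin{equation}\label{eq:u}
u'=\theta\big(p(1-u)+qu\big).
\end{equation}
Let $\beta=\int_0^1u$ and $\alpha=1-\beta$. Integrating \eqref{eq:u} gives $\theta(\alpha p+\beta q)=1$.

\item In Lemmas~\ref{lem:arc}--\ref{lem:integrate}, $H$ is any smooth positive function on an open set $\Omega\subset\mathbb R^2$, and $N(t)=H(t,t)$. The price $t$ ranges over a compact interval $[t_0,t_1]$ on which $(t,t)\in\Omega$. Put
\[
k=\frac{H_x}H,\qquad h=-\frac{H_y}H,\qquad \gamma=(\ln H)_{xy}=k_y=-h_x,\qquad \kappa=\gamma-(1-\theta)kh .
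\]
Note that $\psi_\theta(H)_{xy}=H^{1-\theta}\kappa$. We make three assumptions.
\begin{itemize}
\item[(S1)] $k,h>0$ on $\Omega$, and $\kappa\ge0$ on $\Omega\cap\{x\le y\}$. Hence $\gamma\ge\kappa\ge0$ there.
\item[(S2)] The set $\Omega_t=\{(x,y)\in\Omega: x\le t\le y,\ H(x,y)\ge e^{-p-2q}N(t)\}$ is compact, and it contains $[x,t]\times[t,y]$ whenever it contains $(x,y)$.
\item[(S3)] There are integrable $a,b\ge0$ with $(y-x)H_x\le a(x)$ and $(y-x)|H_y|\le b(y)$ on $\Omega\cap\{x\le y\}$.
\end{itemize}

\item A \emph{$t$-arc} is a solution of
\begin{equation}\label{eq:flow}
x_\sigma=p/k,\qquad y_\sigma=q/h
\end{equation}
that starts on the line $y=t$, at a point with $x\le t$, and ends on the line $x=t$. Along it, $\ln H$ changes at the constant rate $p-q$. For fixed $t$, we index arcs by the number $r\ge0$ for which $H=N(t)e^{-r}$ at the starting point. We write $\nu(r)$ for the duration of the arc and $D(r)$ for the region it encloses together with the two lines. Finally,
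\[
\Lambda(r)=\int_{\text{arc}}H\d\sigma,\qquad m(r)=\iint_{D(r)}\kappa .
\]
\end{enumerate}

\subsection{Proof of Main Theorem}

Both theorems rest on the following linear inequality.

\begin{proposition}\label{prop:linear}
In cases \textup{(A)} and \textup{(B)}, every $P\in\C_\theta$ satisfies $\alpha\,\SPr+\beta\,\BPr\ge\rho\,\FB$.
\end{proposition}

We begin by choosing one arc for each price.

\begin{lemma}\label{lem:arc}
For each $t$ there is a unique index $r(t)\le p$ with $\nu(r(t))=1$. It depends smoothly on $t$, and $m(r(t))\le p$.
\end{lemma}
\begin{proof}
The integral of $k\d x$ equals $p\nu(r)$ along the arc and equals $r$ along the bottom side of $D(r)$. Since $k_y=\gamma$,
\begin{equation}\label{eq:green}
p\,\nu(r)=r+\iint_{D(r)}\gamma .
\end{equation}
Solutions of \eqref{eq:flow} cross the two lines transversally, so $\nu$ is smooth where it is defined. Distinct solutions are disjoint, so $D(r)$ grows with $r$, and $\nu'\ge1/p$.

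For $r\le p$, a solution keeps $H\ge e^{-p-2q}N(t)$ for two units of time. By (S2), it cannot leave $\Omega$ during this time before reaching $x=t$. Hence $\nu$ can be continued from $\nu(0)=0$ until it reaches $1$, which happens at some $r\le p$. The implicit function theorem gives smoothness, and \eqref{eq:green} gives the bound on $m$.
\end{proof}

Write the chosen arc as $(x(t,\sigma),y(t,\sigma))$, $\sigma\in[0,1]$, so that $y(t,0)=t$ and $x(t,1)=t$. Along this family, put
\[
X=kx_t,\qquad Y=hy_t,\qquad Z=qX-pY,\qquad \Delta=x_ty_\sigma-x_\sigma y_t=\frac{Z}{kh}.
\]
Then $\partial_tH=(X-Y)H$ and $\partial_\sigma H=(p-q)H$. Since $kx_\sigma$ and $hy_\sigma$ are constant, exchanging the order of differentiation gives
\begin{equation}\label{eq:transport}
X_\sigma=Y_\sigma=\gamma\Delta=(1-\theta)Z+\kappa\Delta .
\end{equation}

The next lemma shows that each point of the arc moves monotonically, so that it does describe a pricing rule.

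\begin{lemma}\label{lem:monotone}
We have $X,Y>0$. Consequently,
\[
R(t):=\int_0^1(y-x)H\,\big((1-u)X+uY\big)\d\sigma
\quad\text{satisfies}\quad
\int_{t_0}^{t_1}R(t)\d t\le\alpha\int a+\beta\int b .
\]
\end{lemma}
\begin{proof}
Fix $t$. By \eqref{eq:transport}, $Z_\sigma=(q-p)\gamma Z/(kh)$, so $Z$ does not change sign along the arc. The endpoint conditions give $Y(t,0)>0$ and $X(t,1)>0$. If $Z\ge0$, then $Y$ is nondecreasing in $\sigma$, so $qX\ge pY>0$. If $Z\le0$, then $X$ is nonincreasing in $\sigma$, so $pY\ge qX>0$.

For fixed $\sigma$, the map $t\mapsto x(t,\sigma)$ is therefore increasing. By (S3),
\[
\int(y-x)HX\d t=\int(y-x)H_x\,x_t\d t\le\int a .
\]
Likewise $\int(y-x)HY\d t\le\int b$. Now integrate over $\sigma$ with the weights $1-u$ and $u$.
\end{proof}

The next lemma compares the chosen arc with the trade probability $N(t)$. The subtracted integral will bound the error caused by dependence.

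\begin{lemma}\label{lem:fixed}
For each $t$,
\[
\Lambda(r(t))-\theta\int_0^{r(t)}\Lambda(r)\,m'(r)\d r\ \ge\ \theta\rho\,N(t).
\]
\end{lemma}
\begin{proof}
Write $N=N(t)$. In case (A), equation \eqref{eq:green} reads $p\nu=r+m$. Hence
\[
\Lambda=Ne^{-r}\,\frac{e^{(p-q)\nu}-1}{p-q}=Ne^{m}\,\frac{e^{-q\nu}-e^{-p\nu}}{p-q}.
\]
Because $pe^{-p}=qe^{-q}$, the last fraction is maximized at $\nu=1$, where it equals $\rho$. So $\Lambda\le\rho Ne^m$, with equality at $r(t)$. The left side of the lemma is thus at least
\[
\rho N\Big(e^{m(r(t))}-\int_0^{r(t)}e^mm'\d r\Big)=\rho N .
\]

In case (B), the arcs are level curves of $H$, and $\Lambda=Ne^{-r}\nu$. In the coordinates $(r,\sigma)$ we have $kh\d x\d y=p\d r\d\sigma$. Thus \eqref{eq:green} becomes $p\nu=r+(1-\theta)p\int_0^r\nu+m$. With $g=\theta+(1-\theta)\nu$, differentiation gives $\nu'=g+\theta m'$. Since $g\ge\theta$ and $m'\ge0$,
\[
g\le\nu'\le g(1+m').
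\]
The first inequality gives $g'\ge(1-\theta)g$, and so $e^{-r}\ge(\theta/g)^{1/(1-\theta)}$. Combining this with the second, for $\nu\le1$,
\begin{align*}
\Lambda'-\theta\Lambda m'&=Ne^{-r}\,\theta(1-\nu)(1+m')\\
&\ge N\Big(\frac\theta g\Big)^{1/(1-\theta)}\frac{\theta(1-\nu)}g\,\nu'
=N\,\frac{\mathrm d}{\mathrm dr}\Big[\nu\Big(\frac\theta g\Big)^{1/(1-\theta)}\Big].
\end{align*}
Integrating from $0$ to $r(t)$ gives $N\theta^{1/(1-\theta)}=\theta\rho N$.
\end{proof}

We now connect the preceding two lemmas. Let $\tau(t)=\max_{\Omega_t}(y-x)H$.

\begin{lemma}\label{lem:integrate}
There is a constant $C$, depending only on $\theta,p,q$, such that
\[
\alpha\int a+\beta\int b\ \ge\ \rho\int_{t_0}^{t_1}N(t)\d t-C\big(\tau(t_0)+\tau(t_1)\big).
\]
\end{lemma}
\begin{proof}
\emph{The first potential.} Write $Q=\theta((1-u)X+uY)$. Use \eqref{eq:u}, \eqref{eq:transport}, and the relations $x_t=Xx_\sigma/p$ and $y_t=Yy_\sigma/q$. The product rule gives
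\begin{align*}
\partial_t\big[H(1-u)(y-t)\big]-\tfrac1q\,\partial_\sigma\big[H(1-u)Y(y-t)\big]
&=H(y-t)\Big(Q-\frac{1-u}q\,\kappa\Delta\Big)-H(1-u),\\
\partial_t\big[Hu(x-t)\big]-\tfrac1p\,\partial_\sigma\big[HuX(x-t)\big]
&=H(t-x)\Big(Q+\frac up\,\kappa\Delta\Big)-Hu .
\end{align*}
The two expressions under $\partial_\sigma$ vanish at $\sigma=0$ and at $\sigma=1$. Therefore
\[
\Phi(t):=\int_0^1H\,\big[(1-u)(y-t)-u(t-x)\big]\d\sigma
\]
satisfies
\begin{equation}\label{eq:Phi}
\Phi'(t)=\theta R(t)-\Lambda(r(t))-\int_0^1H\kappa\Delta\Big(\frac{1-u}q(y-t)-\frac up(t-x)\Big)\d\sigma .
\end{equation}

\emph{The second potential.} A point $z=(x,y)$ of $D(r(t))$ lies on a unique $t$-arc, say of index $r$. Let $s_-(z,t)$ be the time from the start of that arc to $z$, and $s_+(z,t)$ the time from $z$ to its end. These functions are smooth and $s_-+s_+\le1$. For fixed $z$, the time $s_-$ decreases in $t$ and $s_+$ increases in $t$. Define
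\[
E(z,t)=\frac{1-u(1-s_+)}q\,(y-t)-\frac{u(s_-)}p\,(t-x),\qquad
\Psi(t)=\iint_{D(r(t))}H\kappa E\d z .
\]
The function $E$ vanishes on the two straight sides of $D(r(t))$. On the curved side, $s_-=1-s_+=\sigma$, so $E$ equals the last factor in \eqref{eq:Phi}. On that side, outward normal velocity times arc length is $-\Delta\d\sigma$. Differentiating the integral over the moving region gives
\begin{equation}\label{eq:Psi}
\Psi'(t)=\iint_{D(r(t))}H\kappa E_t\d z-\int_0^1H\kappa\Delta E\d\sigma .
\end{equation}
The monotonicity of $u$ and of $s_\pm$ implies
\[
-E_t\ \le\ \frac{1-u(1-s_+)}q+\frac{u(s_-)}p
=\theta\int_{-s_-}^{s_+}e^{(p-q)s}\d s=\frac{\theta\,\Lambda(r)}{H(z)} .
\]
Here the first equality follows from the formula for $u$ in each of the cases (A) and (B).

\emph{Conclusion.} Subtract \eqref{eq:Psi} from \eqref{eq:Phi}. The terms containing $\Delta$ cancel, and Lemma~\ref{lem:fixed} gives
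\[
(\Phi-\Psi)'\ \le\ \theta R-\Lambda(r(t))+\theta\int_0^{r(t)}\Lambda m'\d r\ \le\ \theta\,(R-\rho N).
\]
Moreover $|\Phi|\le\tau$. Since $|E|\le(y-x)/\min\{p,q\}$ and $m(r(t))\le p$, also $|\Psi|\le\tau p/\min\{p,q\}$. Integrate over $[t_0,t_1]$ and apply Lemma~\ref{lem:monotone}.
\end{proof}

It remains to remove the smoothness assumptions.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
\emph{Atoms.} These can occur only in case (A). Replace $(c,v)$ by $(c+\varepsilon U,\,v-\varepsilon U')$, where $U,U'$ are independent uniform variables on $[0,1]$. The new corner function is $\E\,H(x-\varepsilon U,y+\varepsilon U')$. It is TP2 on rectangles in $\{x\le y\}$ by the composition formula in Remark~\ref{rem:tp2}. Neither profit increases: an agent in the original instance can draw the noise privately and post the same price, which is then accepted at least as often and earns at least as much. The first best changes by at most $2\varepsilon$. So we may assume atomless marginals, and then $H$ is uniformly continuous.

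\emph{Smoothing.} Let $J$ be a component of the open set $\{N>0\}$, and let $[t_0,t_1]\subset J$. Let $\SPr_J$ and $\BPr_J$ be the contributions to the profits of offerers whose type lies in $J$. Choose $\delta>0$ with $3\delta<e^{-p-2q}\min_{[t_0,t_1]}N$, and put
\[
\Omega=\{(x,y)\in J^2:\ H(x,y)>\delta,\ x<y+1\}.
\]
This set is open and bounded. Let $\chi$ be a smooth probability density on $\mathbb R$ supported in $[0,\varepsilon]$, and let $W=\psi_\theta(H)$. For small $\varepsilon$, define $\widetilde H$ on $\Omega$ by
\[
\psi_\theta(\widetilde H(x,y))=\varepsilon(x-y)+\iint W(x-s,y+s')\,\chi(s)\chi(s')\d s\d s' .
\]
Then $\widetilde H$ is smooth and converges uniformly to $H$ as $\varepsilon\to0$. It satisfies (S1) by Definition~\ref{def:class}.

If $x\le y$ and $H(x,y)>0$, then $N>0$ on $[x,y]$. Hence, for $t\in[t_0,t_1]$, the compact set $\{x\le t\le y,\ H\ge2\delta\}$ lies in $\Omega$. For small $\varepsilon$ it contains the set $\Omega_t$ defined from $\widetilde H$. Together with monotonicity, this gives (S2).

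For (S3), fix $y'$. As measures in $\xi\le y'$,
\[
W(\mathrm d\xi,y')=H^{-\theta}H(\mathrm d\xi,y'),\qquad (y'-\xi)\,H(\mathrm d\xi,y')\le\pi(\xi)\,P(c\in\mathrm d\xi).
\]
The convolution at $(x,y)$ uses only points with $\xi\le x\le y\le y'$ and $\xi\in J$. At these points $\widetilde H(x,y)/H(\xi,y')\to1$ uniformly. Therefore
\[
(y-x)\widetilde H_x\le(1+o(1))\,\E\big[\chi(x-c)\,\pi(c)\one\{c\in J\}\big]+O(\varepsilon).
\]
Since $\Omega$ is bounded, we can take $\int a\le\SPr_J+o(1)$. Symmetrically, $\int b\le\BPr_J+o(1)$.

\emph{Passing to the limit.} For $x\le t\le y$ we have
\[
(y-x)H(x,y)\le\bar\tau(t):=\E[(v-c)\one\{c\le t\le v\}].
\]
Apply Lemma~\ref{lem:integrate} to $\widetilde H$ and let $\varepsilon\to0$. This gives
\[
\alpha\,\SPr_J+\beta\,\BPr_J\ge\rho\int_{t_0}^{t_1}N-C\big(\bar\tau(t_0)+\bar\tau(t_1)\big).
\]
As $t$ approaches an end of $J$, finite or infinite, $N(t)\to0$. Since $v-c$ is integrable, $\bar\tau(t)\to0$ as well. Let $[t_0,t_1]$ increase to $J$, and sum over the components.
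\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S>\SPr$ and $B>\BPr$ with $S\ne B$. Put $\ell=(S-B)/\ln(S/B)$, $p=S/\ell$ and $q=B/\ell$. Then $p-q=\ln(p/q)$, so we are in case (A), and $\alpha S+\beta B=\ell(\alpha p+\beta q)=\ell$. By Proposition~\ref{prop:linear},
\[
\FB\le\ell\,qe^{p}=B\,(S/B)^{S/(S-B)}=e\cdot I(S,B).
\]
Let $(S,B)\to(\SPr,\BPr)$. The second inequality of the theorem holds because $I$ is at most the arithmetic mean.

For sharpness, fix $r\in(0,1)$ and put $n=r/(1-r)$. Let $c$ and $v$ be independent, with $P(c\le x)=(x/T)^n$ on $[0,T]$ and $P(v\ge y)=y^{-n-1}$ on $[1,\infty)$. A seller of type $x\in[1,T]$ posts $x/r$, and a buyer of type $y\in[1,T]$ posts $ry$. All other types contribute $O(T^{-n})$. Direct integration gives, as $T\to\infty$,
\[
T^n\,(\FB,\ \SPr,\ \BPr)=(1,\ r^{n+1},\ r^n)\ln T+O(1).
\]
The function $s\ln s$ takes the same value at $r^{n+1}$ and at $r^n$, so $e\cdot I(r^{n+1},r^n)=1$. The case $r>1$ follows by replacing $(c,v)$ with $(-v,-c)$, and the case $r=1$ by a diagonal argument.
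\end{proof}

\begin{remark}\label{rem:biased}
Case (A) is a guarantee for a biased coin. If the seller makes the offer with probability $\alpha=(1-q)/(p-q)$, the mechanism obtains at least $e^{-p}/q$ times the first best. For example, $(p,q)=(2\ln2,\ln2)$ gives $\alpha\approx0.443$ and a fraction $1/(4\ln2)\approx0.361$. The second bound in \eqref{eq:known} gives only $2\alpha/e\approx0.326$.
\end{remark}

\section{Approximation Ratio under the Cross-Ratio Condition}\label{sec:exact}

In this section we prove Theorem~\ref{thm:exact}.

\subsection{Proof of Lower Bound}

For $\theta<1$, case (B) of Proposition~\ref{prop:linear} has $\alpha=\beta=1/2$. It gives $\RO\ge\theta^{\theta/(1-\theta)}\FB$. For $\theta=1$ we use Theorem~\ref{thm:main}, and for $\theta>1$ there is nothing to prove. Since $\RO\le\max\{\SP,\BP\}$, it remains to construct instances in which both pricing mechanisms do badly.

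\subsection{Proof of Upper Bound for \texorpdfstring{$\theta\le1$}{theta at most 1}}

To make the gains-from-trade equal to the profit, we must leave the responder no surplus. We use a slightly tilted equal-revenue tail, a device that also appears in \citet{BDK21}. Dependence lets us give such a tail to nearly every type of both agents at once.

\begin{proposition}\label{prop:tight}
For $0<\theta<1$, we have $\inf_{P\in\C_\theta}\max\{\SP,\BP\}/\FB\le\theta^{\theta/(1-\theta)}$.
\end{proposition}
\begin{proof}
Fix $\varepsilon\in(0,1)$. Let $n=1/(1-\theta)$ and $\ell=(1+\varepsilon\theta)^{1/\varepsilon}$, and define
\[
K(s)=\begin{cases}
\theta\,\big(1+\frac{1-\theta}\theta(1-s)\big)^{n}&0\le s\le1,\\[2pt]
\theta-(s^\varepsilon-1)/\varepsilon&1\le s\le\ell,\\[2pt]
0&s\ge\ell .
\end{cases}
\]
On $[0,\ell)$, the function $K$ is positive, decreasing, convex and continuously differentiable, and $K(0)=\theta^{-\theta/(1-\theta)}$. The function $w=K^{1-\theta}$ is concave there. Indeed, it is affine on $[0,1]$, and on $(1,\ell)$ we have $KK''/K'^2=(1-\varepsilon)s^{-\varepsilon}K\le\theta$. Also,
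\begin{equation}\label{eq:markup}
-sK'(s)\le se^{1-s}\le1\quad\text{on }[0,1],\qquad -sK'(s)=s^\varepsilon\quad\text{on }[1,\ell).
\end{equation}

For large $T$ and $x\le y$, put
\[
V(x,y)=w(y-x)-(-x)^+-(y-T)^+,\qquad H=\lambda\,(V^+)^n,
\]
where $\lambda>0$ is a normalizing constant. Where $V>0$, we have $V\le w$, $V_x\ge-w'$, $V_y\le w'$ and $V_{xy}=-w''\ge0$. Hence, almost everywhere on that set,
\[
(n-1)V_xV_y+VV_{xy}\le-\big((n-1)w'^2+ww''\big)\le0,
\]
the last step by the convexity of $K=w^n$. So $H_x(x,y)$ is nonincreasing in $y$. It is also nonnegative, bounded and of bounded support.

For a suitable $\lambda$, the formula $P(c\in\mathrm dx,\ v\ge y)=H_x(x,y^-)\d x$ for $y>x$ therefore defines a probability distribution on $\{c<v\}$ with corner function $H$. This distribution is invariant under $(c,v)\mapsto(T-v,T-c)$, and both marginals have densities of order $\lambda$. Since $V_{xy}\ge0$, it belongs to $\C_\theta$.

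For a seller of type $x\in[0,T-\ell]$, the profit from a markup $s\le\ell$ is proportional to $-sK'(s^-)$. By \eqref{eq:markup}, the unique optimal markup is $\ell$. Only buyers with $v=x+\ell$ accept it, so these sellers generate gains of $\lambda\ell^\varepsilon$ per unit of $x$. The other sellers contribute $O(\lambda)$ in total. Thus
\[
\SP=\BP=\lambda\big((1+\varepsilon\theta)T+O(1)\big)\ \text{ up to the $O(\lambda)$ terms},\qquad
\FB=\lambda\big(K(0)\,T+O(1)\big).
\]
Let $T\to\infty$ and then $\varepsilon\to0$.
\end{proof}

The case $\theta=1$ follows, because $\C_\theta\subset\C_1$ for $\theta<1$, and $\theta^{\theta/(1-\theta)}\to1/e$ as $\theta\uparrow1$.

\subsection{Proof of Upper Bound for \texorpdfstring{$\theta>1$}{theta greater than 1}}

When $\theta>1$, we can spread the gains of a typical agent over many price scales. An optimal offer then captures only a few of them.

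\begin{proposition}\label{prop:zero}
For $\theta>1$, we have $\inf_{P\in\C_\theta}\max\{\SP,\BP\}/\FB=0$, even among distributions with a bounded density and bounded support.
\end{proposition}
\begin{proof}
\emph{Construction.} Fix positive integers $n$ and $L$. Divide an interval of prices into an initial ramp, $2^L$ \emph{leaves} separated by \emph{gaps}, and a final ramp. Each gap consists of an \emph{entry}, a \emph{body} and an \emph{exit}, in that order.

Let $z$ start at $0$, increase linearly by $2^{-L}$ on each leaf, and be constant elsewhere. A gap has \emph{level} $i\in\{1,\dots,L\}$ if the value of $z$ on it is an odd multiple of $2^{-i}$. There are $2^{i-1}$ gaps of level $i$, and we give each of their bodies the length
\[
g_i=2^{-i(n+1)}/i .
\]
All pieces other than bodies have positive lengths, with total at most $g_L$. We choose these lengths symmetrically about the midpoint of the interval.

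Let $\phi$ and $\omega$ start at $0$. Let $\phi$ increase linearly by $4^{-i}$ on each level-$i$ entry, let $\omega$ do the same on each level-$i$ exit, and let both be constant elsewhere. Let $G_0$ rise linearly from $0$ to $1$ on the initial ramp, and let $G_1$ fall linearly from $1$ to $0$ on the final ramp, both being constant elsewhere. For $x\le y$, define
\[
d=z(y)-z(x),\qquad A=4^{-L}+\phi(y)-\omega(x),\qquad F=d+\sqrt A,\qquad H=G_0(x)\,G_1(y)\,F^{-n}.
\]
We omit the normalizing constant, which does not affect ratios. Note that $F\ge\sqrt A\ge2^{-L}$.

\emph{The cross-ratio.} We claim that $d\le2\sqrt A$. This is clear if $d\le2^{-L}$. Otherwise choose $i\le L$ with $2^{-i}<d\le2^{1-i}$. Then $[x,y]$ contains a whole gap of level at most $i$, so $A\ge4^{-i}$, which proves the claim.

Away from the breakpoints,
\[
0\le F_{xy}=\frac{\omega'(x)\phi'(y)}{4A^{3/2}}\le\frac{|F_x|F_y}{\sqrt A}.
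\]
Using $F\le3\sqrt A$, we get, wherever $H>0$,
\[
0\le-(\ln H)_{xy}=n\,\frac{FF_{xy}+|F_x|F_y}{F^2}\le4n\,\frac{|F_x|F_y}{F^2}\le\frac4n\cdot\frac{H_x|H_y|}{H^2}.
\]
Thus $f=-H_{xy}$ is a bounded nonnegative density on $\{x<y\}$ with corner function $H$, and $fH\le(1+4/n)H_x|H_y|$. The distribution belongs to $\C_\theta$ once $n\ge4/(\theta-1)$.

\emph{The first best.} For $t$ in a level-$i$ body, $N(t)=s^{-n}$, where $s^2=4^{-L}+4^{-i}\le2\cdot4^{-i}$. Hence
\begin{equation}\label{eq:fb}
\FB\ge2^{-1-n/2}\sum_{i=1}^L\frac1i .
\end{equation}
Prices $t$ outside the bodies contribute at most $g_L2^{Ln}\le1$ to $\int N$.

\emph{Sellers outside the leaves.} Keep $t$ and $s$ as above. Let $x<t$ be interior to a leaf, with $d=z(t)-z(x)\le2^{-i}$. The other gaps between $x$ and $t$ have levels $j>i$. There are at most $2^jd$ of level $j$, and none if $2^{-j}>d$. Therefore
\begin{equation}\label{eq:A}
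A(x,t)\le s^2+2d^2,\qquad\text{and so}\qquad F(x,t)\le s+d+d^2/s .
\end{equation}
On leaves, $H_x(x,t)=nF^{-n-1}z'(x)$. Integrating over $0<d<s/2$ shows that sellers in leaves account for at least
\[
s^{-n}\int_0^{1/2}n\,(1+\xi+\xi^2)^{-n-1}\d\xi=:(1-\varepsilon_n)\,N(t)
\]
of $N(t)$. Here $\varepsilon_n\ge0$ depends only on $n$, and $\varepsilon_n\to0$ as $n\to\infty$. The remaining sellers thus contribute at most $\varepsilon_n\FB+1$ to the first best, and hence also to $\SP$.

\emph{Sellers in the leaves.} Suppose such a seller $x$ posts a price $y\ge x$. Per unit of $z$, the gains-from-trade is
\begin{equation}\label{eq:leaf}
\int_x^\infty n\,G_1(\max\{t,y\})\,F(x,\max\{t,y\})^{-n-1}\d t ,
\end{equation}
and the profit is the same integral over $[x,y]$. Let $j\le L$ be the least positive integer with $F(x,y)\ge2^{-j}$.

Consider the level-$i$ bodies to the right of $x$, and put $l=\min\{i,j\}$. On them, $F(x,\max\{t,y\})\ge\max\{d,2^{-l}\}$, where the values $d=z(t)-z(x)$ form an arithmetic progression with difference $2^{1-i}$. Grouping these values into intervals of length $2^{1-l}$ bounds the contribution of level $i$ to \eqref{eq:leaf} by
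\[
n\,g_i\,2^{i-l}\,2^{l(n+1)}\Big(1+\sum_{\mu\ge1}(2\mu)^{-n-1}\Big)\le\frac{2n}i\,2^{-(i-l)n}.
\]
The pieces other than bodies contribute at most $n\,g_L2^{L(n+1)}=n/L\le n/j$. If $[x,y]$ meets a level-$i$ body, then $F(x,y)\ge2^{-i}$, so $i\ge j$. Summing over levels, we obtain
\begin{equation}\label{eq:j}
\text{profit}\le5n/j,\qquad\text{gains-from-trade}\le2n(j-1)+5n/j\le5nj .
\end{equation}

Let $i_0$ be the position of the first zero in the binary expansion of $z(x)$. If $i_0\le L$, there is a level-$i_0$ gap to the right of $x$ with $d\le2^{-i_0}$. At the right end of its body, \eqref{eq:A} gives $A\le4\cdot4^{-i_0}$, and so $F\le3\cdot2^{-i_0}$. Posting that price earns at least $n3^{-n-1}/i_0$. By \eqref{eq:j}, every optimal price therefore has $j\le5\cdot3^{n+1}i_0$. The same bound holds if $i_0>L$, since $j\le L$. As $\int_0^1i_0\d z=2$, we conclude that
\[
\SP\le\varepsilon_n\FB+1+50\,n\,3^{n+1}.
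\]
Reflecting the price axis exchanges the two agents, so $\BP$ obeys the same bound. By \eqref{eq:fb}, $\FB\to\infty$ as $L\to\infty$ with $n$ fixed. Letting $L\to\infty$ and then $n\to\infty$ proves the proposition.
\end{proof}

This completes the proof of Theorem~\ref{thm:exact}.

\end{document}
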